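# Optimal Supermodular Approximation of Symmetric Norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesselheim, Molinaro and Singla proved that every monotone symmetric norm in $n$ dimensions is within a factor $O(\log n)$ of an $O(\log n)$-supermodular norm. We reduce this factor to $1+\varepsilon$ for every fixed $\varepsilon>0$. We also determine the whole trade-off: for every $p\ge1$, the worst-case distortion of a $p$-supermodular approximation of a symmetric norm is $\Theta(n^{1/p})$. As a consequence, online load balancing is $O(\log n)$-competitive under every symmetric norm. This is optimal and improves the previous bound of $O(\log^2 n)$.

## 1. Introduction

In this paper a *norm* is a convex, positively homogeneous, coordinatewise nondecreasing function on $\mathbb R^n_+$ that is positive away from $0$. It is *symmetric* if it is invariant under permutations of the coordinates. Following [KMS24], a function $f$ is *supermodular* if
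$$f(u+v+w)-f(u+v)\ge f(u+w)-f(u)\qquad\text{for all }u,v,w\in\mathbb R^n_+ .$$
A norm $N$ is *$p$-supermodular* if $N^p$ is supermodular. It approximates $\|\cdot\|$ with *distortion* $\alpha$ if $\|x\|\le N(x)\le\alpha\|x\|$ on $\mathbb R^n_+$. We assume $n\ge2$, and all implied constants are absolute.

### Previous results

Kesselheim, Molinaro and Singla [KMS24] proved the following bounds.

| Class of norms | Distortion | Exponent $p$ |
|---|---|---|
| symmetric (their main theorem) | $O(\log n)$ | $O(\log n)$ |
| Orlicz and Top-$k$ | $O(1)$ | $O(\log n)$ |
| all norms | $O(1)$ | $O(n)$ |

They also showed that symmetric norms need not be within a constant factor of Orlicz norms, so the second row does not cover the first.

To my knowledge, their main theorem has not been improved. It gives an $O(\log^2n)$ competitive ratio for online load balancing with symmetric norms. The August 2026 paper [KMPS26] cites this as the best known bound and matches it for the fractional problem by a different method.

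### New results

**Theorem 1.** For every symmetric norm $\|\cdot\|$ on $\mathbb R^n_+$ and every $\varepsilon\in(0,1]$, there is an $O(\varepsilon^{-4}\log n)$-supermodular norm $N$, smooth away from the origin, with
$$\|x\|\le N(x)\le(1+\varepsilon)\|x\|\qquad\text{for all }x\in\mathbb R^n_+ .$$

**Theorem 2.** For every real $p\ge1$, every symmetric norm on $\mathbb R^n_+$ has a $p$-supermodular approximation with distortion $O(n^{1/p})$.

There is a simple matching lower bound. Suppose $N\ge\|\cdot\|_\infty$ is $p$-supermodular. Then $N^p$ is superadditive, so $N(\mathbf 1)^p\ge\sum_iN(e_i)^p\ge n$. Hence $\ell_\infty$ requires distortion at least $n^{1/p}$. Theorem 2 is therefore optimal up to an absolute constant for all $n$ and $p$, and the dependence on $n$ in Theorem 1 is optimal.

**Corollary 3.** The following hold for every symmetric norm on $\mathbb R^n_+$.

1. Integral online load balancing on $n$ unrelated machines has a deterministic $O(\log n)$-competitive algorithm.
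2. Online fractional covering with row sparsity $s\ge2$ has an $O(\log n\log s)$-competitive algorithm.
3. Online fractional packing into the unit ball of the norm has a randomized $O(\log(n\omega))$-competitive algorithm, where $\omega$ bounds the width as defined in [KMS24].

*Proof.* Given a differentiable $p$-supermodular approximation with distortion $\alpha$, [KMS24, Theorem 1.2, Corollary 1.5, Theorem 1.8] gives the ratios $O(\alpha p)$, $O(\alpha p\log s)$ and $O(\alpha\max\{p,\log(n\omega)\})$, respectively. Apply Theorem 1 with $\varepsilon=1$. ∎

Each bound saves a factor $\log n$ over [KMS24]. The first is optimal already for $\ell_\infty$ [ANR95]. For the special case of set-cover constraints, the second bound was obtained nonconstructively in [KMPS26].

### Method and credit

A symmetric norm is close to a maximum of polynomially many weighted sums of Top-$k$ norms. This idea comes from [ANNRW17, CS19], and we prove the version we need. The obstacle is that $p$-supermodularity is not preserved by sums.

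We therefore work with convex functions whose *exponential* is supermodular. This class is closed under sums and soft maxima. Section 3 shows how to convert a nonhomogeneous supermodular function into a norm. Section 4 approximates one Top-$k$ norm within the class. It uses exponential noise, as in [KMS23], but with an adjustable shape. Section 5 chooses the shapes so that the additive errors of all terms total $O(\log n)$, which proves Theorem 1. Section 6 proves Theorem 2.

## 2. Preliminaries

"Smooth" means $C^\infty$ on a neighbourhood of the domain. Subscripts $a,b$ on a function denote partial derivatives in $x_a,x_b$, and a subscript $t$ denotes the derivative in $t$. Inequalities between vectors are coordinatewise.

We use these elementary facts.

- A smooth function is supermodular if and only if all entries of its Hessian are nonnegative.
- Separable convex functions are supermodular, and so are nonnegative combinations of supermodular functions.
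- A nondecreasing convex function of a nondecreasing supermodular function is supermodular. In particular, $p$-supermodularity implies $p'$-supermodularity for $p'\ge p$.

Fix a random variable $\xi$ with a smooth density supported in $[0,1]$, and put $h(s)=\mathbb E(s-\xi)^+$. Then $h$ is smooth and convex, its derivatives of positive order are bounded, and
$$0\le h'\le1,\qquad (s-1)^+\le h(s)\le s^+ .$$

**Admissible functions.** Call $\Psi$ *admissible* if it is smooth, convex and nondecreasing on $\mathbb R^n_+$, and
$$\Psi_{ab}\ge-\Psi_a\Psi_b\qquad\text{for all }a,b.$$
The last condition says that $e^\Psi$ is supermodular. Nonnegative linear functions are admissible. Admissibility is preserved by adding a constant and by substituting $cx$ for $x$ with $c>0$. It is preserved by sums, because gradients are nonnegative. It is also preserved by the soft maximum $\log\sum_ie^{\Psi^{(i)}}$, which is convex and whose exponential is a sum of supermodular functions.

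**Top averages.** For real $l>0$ and an integrable random vector $X\in\mathbb R^n_+$, define
$$\mathcal A_l[X]=\int_0^\infty\min\Big\{1,\ \frac1l\sum_i\Pr(X_i>s)\Big\}\,ds .$$
For a deterministic vector $x$ we write $A_l(x)$. If $l\le n$ is an integer, $A_l(x)$ is the mean of the $l$ largest coordinates. In general, $A_l(x)$ is nonincreasing in $l$, while $lA_l(x)$ is nondecreasing and at most $\|x\|_1$.

For a nonincreasing integrable function $\nu\ge0$ on $[t,\infty)$ and $r>0$,
$$\int_t^\infty\min\{r,\nu(s)\}\,ds=\min_{d\ge0}\Big\{rd+\int_{t+d}^\infty\nu(s)\,ds\Big\}.\tag{1}$$
The minimum is attained where $\nu$ crosses $r$. This gives the familiar formula (cf. [RU00])
$$\mathcal A_l[X]=\min_{d\ge0}\Big\{d+\frac1l\sum_i\mathbb E(X_i-d)^+\Big\}.$$
So $\mathcal A_l$ is monotone, positively homogeneous and subadditive. By monotone convergence it is countably subadditive. For an event $\Omega$ of positive probability, the definition gives
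$$\mathcal A_l[1_\Omega\, x]=A_{l/\Pr(\Omega)}(x).\tag{2}$$

**Symmetric norms.** For integers $1\le k\le m\le n$, call a norm $F$ a *$[k,m]$-norm* if
$$F(x)=\sup_{c\in\mathcal C}\sum_{l=k}^mc_lA_l(x)$$
for some set $\mathcal C$ of nonnegative coefficient vectors. With $\mu=F(\mathbf 1)$ we then have
$$\mu A_m\le F\le\mu A_k.\tag{3}$$

Let $x^\downarrow$ be the nonincreasing rearrangement of $x$. By duality and the rearrangement inequality, every symmetric norm satisfies
$$\|x\|=\sup_w\langle w,x^\downarrow\rangle=\sup_w\sum_{l=1}^n l(w_l-w_{l+1})A_l(x).\tag{4}$$
Here $w$ ranges over the nonnegative nonincreasing vectors in the dual unit ball, and $w_{n+1}=0$. Thus every symmetric norm is a $[1,n]$-norm.

## 3. From a supermodular function to a norm

The next lemma combines radial averaging with an extension of the Hessian computation for Orlicz norms in [KMS24].

**Lemma 4.** Let $\Phi$ be smooth, convex, nondecreasing and supermodular on $\mathbb R^n_+$. Suppose that $\Phi(0)<1$ and that $K=\{x\ge0:\Phi(x)\le1\}$ is bounded. Suppose also that, for some $R>1$ and $r\ge0$,
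$$\nabla\Phi(Rx)\le R^r\,\nabla\Phi(x)\qquad\text{for all }x\in K.$$
Then there is a $(2r+1)$-supermodular norm $N$, smooth away from $0$, with $K/R\subseteq\{N\le1\}\subseteq K$.

*Proof.* Define
$$\widetilde\Phi(x)=c\int_1^Rs^{-r-2}\,\Phi(sx)\,ds,\qquad\text{where } c^{-1}=\int_1^Rs^{-r-2}\,ds.$$
This function is smooth, convex, nondecreasing and supermodular, and $\Phi(x)\le\widetilde\Phi(x)\le\Phi(Rx)$. Let $N$ be the gauge of $\{\widetilde\Phi\le1\}$. It is a norm and satisfies the stated inclusions.

Fix $z$ with $N(z)=1$, so that $\widetilde\Phi(z)=1$ and $z\in K$. Write $H=\nabla^2\widetilde\Phi(z)$. Integration by parts gives
$$
\begin{aligned}
Hz&=c\int_1^Rs^{-r}\frac{d}{ds}\big[\nabla\Phi(sz)\big]\,ds\\
&=c\big[R^{-r}\nabla\Phi(Rz)-\nabla\Phi(z)\big]+r\nabla\widetilde\Phi(z)\ \le\ r\nabla\widetilde\Phi(z).
\end{aligned}\tag{5}
$$
By convexity, $\gamma:=\langle\nabla\widetilde\Phi(z),z\rangle\ge1-\Phi(0)>0$. The implicit function theorem, applied to $\widetilde\Phi(x/N(x))=1$, shows that $N$ is smooth away from $0$ and that
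$$\nabla N(x)=\frac{\nabla\widetilde\Phi(y)}{\langle\nabla\widetilde\Phi(y),y\rangle},\qquad\text{where } y=\frac{x}{N(x)}.$$
Put $g=\nabla N(z)=\nabla\widetilde\Phi(z)/\gamma$. Differentiating again and using $\langle g,z\rangle=1$ gives
$$\gamma\,\nabla^2N(z)=(I-gz^{\mathsf T})\,H\,(I-zg^{\mathsf T}).$$
The entries of $H$ are nonnegative, and (5) says $Hz\le r\gamma g$. Therefore
$$\gamma N_{ab}(z)=H_{ab}-g_a(Hz)_b-g_b(Hz)_a+g_ag_b\,z^{\mathsf T}Hz\ \ge\ -2r\gamma\, g_ag_b .$$
For $p=2r+1$ we obtain $(N^p)_{ab}(z)=p\,[(p-1)g_ag_b+N_{ab}(z)]\ge0$. By homogeneity this holds at every nonzero point. By continuity at $0$, the function $N^p$ is supermodular. ∎

## 4. An admissible approximation of one top average

Fix $\delta\in(0,1/10]$ and put $\lambda=10\,\delta^{-1}\log(1/\delta)$. Let $U$ be an exponential random variable with mean $1$, independent of $\xi$.

**Lemma 5.** Let $0<l\le n$. Let $\beta:[0,\infty)\to[1,\infty)$ be nondecreasing and of at most polynomial growth, with
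$$\Theta:=\int_0^\infty\frac{du}{\beta(u)}<\infty .$$
Then there is a function $S$ such that $\lambda S$ is admissible and
$$A_l(x)-\Theta-1\ \le\ S(x)\ \le\ (1+5\delta)\,\mathcal A_l[\beta(U)x]\qquad\text{for all }x\in\mathbb R^n_+.$$

*Proof.* **Step 1: the noise.** Define
$$T_u(z)=\beta(u)\Big(z-\int_u^\infty\frac{dv}{\beta(v)}\Big),\qquad Q(x,t)=\frac1l\sum_i\mathbb E\,h\big(T_U(x_i)-t\big),\qquad \nu=-Q_t .$$
The function $Q$ is smooth, because $\beta(U)$ has all moments. It is jointly convex in $(x,t)$, and it is separable and nondecreasing in $x$. The function $\nu$ is nonnegative, nondecreasing in $x$, and decreases to $0$ as $t\to\infty$. Moreover,
$$Q(x,t)=\int_t^\infty\nu(x,s)\,ds,\qquad Q_a(x,t)=\int_t^\infty\nu_a(x,s)\,ds .$$

The key property of the noise is
$$0\le\nu_a(x,t)\le Q_a(x,t)\qquad\text{for }t\ge0.\tag{6}$$
To prove it, suppose $T_u(z)\ge0$ and $d\ge0$. Since $\beta$ is nondecreasing,
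$$T_{u+d}(z)=\frac{\beta(u+d)}{\beta(u)}\,T_u(z)+\beta(u+d)\int_u^{u+d}\frac{dv}{\beta(v)}\ \ge\ T_u(z)+d.$$
We also have
$$Q_a(x,t)=\frac1l\int_0^\infty e^{-u}\beta(u)\Pr\big(T_u(x_a)>t+\xi\big)\,du .$$
In the corresponding integral for $Q_a(x,t+d)$, discard the range $u<d$ and shift $u$ by $d$. This gives $Q_a(x,t+d)\ge e^{-d}Q_a(x,t)$ for $t\ge0$. Differentiating at $d=0$ proves (6).

**Step 2: a moving threshold.** Let $\tau=\tau(x)\ge0$ be the unique solution of $Q(x,\tau)=\tau/\delta$. It is smooth by the implicit function theorem. It is convex, because its epigraph is $\{(x,t):Q(x,t)\le t/\delta\}$.

Put $D=\delta^{-1}+\nu(x,\tau)$. Implicit differentiation gives $\tau_a=Q_a/D\ge0$. Differentiating again and using (6),
$$D\tau_{ab}=Q_{ab}-\nu_a\tau_b-\nu_b\tau_a+Q_{tt}\tau_a\tau_b\ \ge\ -2D\tau_a\tau_b .$$
Set $\sigma=(1+\delta)\tau$. Then
$$\sigma_{ab}\ge-2\sigma_a\sigma_b,\qquad \nu(x,\sigma)\le\delta^{-2}.\tag{7}$$
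If $\tau>0$, the second inequality follows from $\delta\tau\,\nu(x,\sigma)\le Q(x,\tau)=\tau/\delta$. If $\tau=0$, then $Q(x,0)=0$, and hence $\nu(x,0)=0$.

**Step 3: the function $S$.** Define $V$ by
$$V(0)=0,\qquad V'(v)=\frac1{1+h(\lambda(v-1))}.$$
Then $V(v)=v$ for $v\le1$, $V'(\infty)=0$, and
$$-\lambda (V')^2\le V''\le0.\tag{8}$$
Since $1+h(s)\ge\max\{1,s\}$ and $\lambda\delta^{-2}\le\delta^{-5}$,
$$V(\delta^{-2})\le1+\frac{1+\log(\lambda\delta^{-2})}{\lambda}\le1+\delta .$$
Consequently,
$$\min\{1,v\}\le V(v)\le(1+\delta)\min\{1,v\}\qquad\text{for }0\le v\le\delta^{-2}.\tag{9}$$
Now define
$$f(x,t)=(1+2\delta)t+\int_t^\infty V(\nu(x,s))\,ds,\qquad S(x)=f(x,\sigma(x)).$$
The integral equals $Q(x,t)-\int_t^\infty(\nu-V(\nu))\,ds$. The last integrand vanishes for large $s$, locally uniformly in $x$. Hence $f$ and $S$ are smooth.

**Step 4: convexity.** We have $V(v)=\int_0^\infty\min\{r,v\}\,(-V''(r))\,dr$. By (1),
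$$f(x,t)=(1+2\delta)t+\int_0^\infty\min_{d\ge0}\{rd+Q(x,t+d)\}\,(-V''(r))\,dr .$$
Partial minimization preserves convexity, so $f$ is jointly convex. By (7) and (9),
$$f_t=1+2\delta-V(\nu(x,t))\ge\delta\qquad\text{for }t\ge\sigma(x).\tag{10}$$
Thus $S(x)=\min_{t\ge\sigma(x)}f(x,t)$. Since $\sigma$ is convex, so is $S$.

**Step 5: mixed derivatives.** We have $f_a(x,t)=\int_t^\infty V'(\nu)\,\nu_a\,ds\ge0$. The factor $V'(\nu(x,s))$ is nondecreasing in $s$. So for $s\ge t\ge0$, inequality (6) gives
$$V'(\nu(x,s))\,\nu_a(x,s)\ \le\ V'(\nu(x,s))\int_s^\infty\nu_a(x,s')\,ds'\ \le\ f_a(x,t).\tag{11}$$
Taking $s=t$ shows that $f_{at}\ge-f_a$. For $a\ne b$ we have $\nu_{ab}=0$, so (8) and (11) give
$$f_{ab}=\int_t^\infty V''(\nu)\,\nu_a\nu_b\,ds\ \ge\ -\lambda\int_t^\infty\big(V'(\nu)\nu_a\big)\big(V'(\nu)\nu_b\big)\,ds\ \ge\ -\lambda f_af_b .$$
Now evaluate at $t=\sigma(x)$. We have $S_a=f_a+f_t\sigma_a\ge0$. For $a\ne b$,
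$$
\begin{aligned}
S_{ab}&=f_{ab}+f_{at}\sigma_b+f_{bt}\sigma_a+f_{tt}\sigma_a\sigma_b+f_t\sigma_{ab}\\
&\ge-\lambda f_af_b-f_a\sigma_b-f_b\sigma_a-2f_t\sigma_a\sigma_b\\
&\ge-\lambda S_aS_b .
\end{aligned}
$$
The last step uses $\lambda f_t\ge\lambda\delta\ge2$, which follows from (10). For $a=b$, convexity gives $S_{aa}\ge0$. Hence $\lambda S$ is admissible.

**Step 6: approximation.** Let $X_i=(T_U(x_i)-\xi)^+$. Then
$$\mathcal A_l[X]=\int_0^\infty\min\{1,\nu(x,s)\}\,ds,\qquad x_i-\Theta-1\le X_i\le\beta(U)x_i .$$
By (7) and (9), $S(x)\ge\mathcal A_l[X]\ge A_l(x)-\Theta-1$. The same two inequalities give
$$S(x)\le(1+2\delta)(1+\delta)\Big[\tau+\int_\tau^\infty\min\{1,\nu(x,s)\}\,ds\Big].$$
If $\nu(x,\tau)\ge1$, the bracket equals $\mathcal A_l[X]$. Otherwise the integral in the bracket equals $Q(x,\tau)=\tau/\delta$. That integral is at most $\mathcal A_l[X]$, so the bracket is at most $(1+\delta)\mathcal A_l[X]$. In both cases,
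$$S(x)\le(1+2\delta)(1+\delta)^2\mathcal A_l[X]\le(1+5\delta)\,\mathcal A_l[\beta(U)x].\qquad∎$$

## 5. Additive approximation and the proof of Theorem 1

**Proposition 6.** Let $F$ be a $[k,m]$-norm, let $\mu=F(\mathbf 1)$, and let $\varepsilon\in(0,1]$. There is an admissible $\Psi$ such that, on $\mathbb R^n_+$,
$$F(x)\le\Psi(x)\le(1+\varepsilon)F(x)+\varepsilon\mu\frac{\|x\|_1}{m}+\Delta,\qquad \Delta=C_0\,\varepsilon^{-3}\log\frac{2m}k,$$
where $C_0$ is an absolute constant. Moreover, $0\le\Psi_a\le3\mu/k$ for every $a$.

*Proof.* Let $\delta$ be a sufficiently small constant multiple of $\varepsilon$, and let $\lambda$ be as in Section 4. Put
$$\rho=1-\delta,\qquad J=\Big\lceil\frac1\delta\log\frac{m}{k\delta}\Big\rceil,\qquad \kappa=\frac{e^\delta}{1-2\delta}.$$
Note that $\rho^J\le\delta k/m$.

**Step 1: reduction to sums with geometric weights.** The grid $\Gamma=\{me^{-i\delta}:i=0,1,\dots\}\cap[k,m]$ has at most $J$ points. A *profile* is a sequence $\pi=(l_0\ge\dots\ge l_{J-1})$ in $\Gamma$. There are at most $\binom{2J-1}{J}\le4^J$ profiles. Put
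$$P_\pi=\delta\sum_{j<J}\rho^jA_{l_j},$$
and let $M_\pi$ be the largest number with $M_\pi P_\pi\le F$ everywhere. We claim that
$$F\le\kappa\max_\pi M_\pi P_\pi.\tag{12}$$

Take $c\in\mathcal C$ with $M=\sum_lc_l>0$. Let $l(\cdot):(0,1]\to[k,m]$ be the nondecreasing quantile function of the distribution $c/M$. Then
$$\sum_lc_lA_l=MZ,\qquad\text{where } Z=\int_0^1A_{l(s)}\,ds .$$
Define a profile $\pi$ by rounding $l(\rho^j)$ up to the next grid point $l_j$. Then $A_{l_j}\le A_{l(\rho^j)}\le e^\delta A_{l_j}$.

The interval $[\rho^{j+1},\rho^j]$ has length $\delta\rho^j$, and $A_{l(s)}\ge A_{l_j}$ on it. Hence $P_\pi\le Z$, and so $M_\pi\ge M$.

In the other direction, $A_{l(s)}\le e^\delta A_{l_j}$ on $[\rho^j,\rho^{j-1}]$ for $1\le j<J$. The remaining interval $(0,\rho^{J-1}]$ contributes at most
$$\rho^{J-1}A_k\le\frac\delta\rho A_m\le\frac\delta\rho Z .$$
Therefore $\rho Z\le e^\delta P_\pi+\delta Z$, that is, $Z\le\kappa P_\pi$. This proves (12).

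**Step 2: choosing the noise.** Fix a profile $\pi$ and write $w_j=M_\pi\delta\rho^j$. Then $\sum_jw_jA_{l_j}\le F$. Evaluating at $\mathbf 1$ gives $\sum_jw_j\le\mu$. For $u\ge0$ define
$$\beta_j(u)=1+\delta^3\sum_{0\le i<j}(j-i)\,1[l_je^u\ge l_i]+\delta\sum_{r\ge1}r\,1[l_je^u\ge me^{r-1}].$$
This function is nondecreasing and grows quadratically.

We first bound the multiplicative error. For $L\ge l_j$ we have $\Pr(l_je^U\ge L)=l_j/L$. Subadditivity and (2) give
$$\mathcal A_{l_j}[\beta_j(U)x]\le A_{l_j}(x)+\delta^3\sum_{i<j}(j-i)A_{l_i}(x)+\delta\sum_{r\ge1}rA_{me^{r-1}}(x).$$
The last term is at most $3\delta\|x\|_1/m$, since $\sum_{r\ge1}re^{1-r}<3$. For each $i$,
$$\delta^3\sum_{j>i}(j-i)w_j\le\delta^3w_i\sum_{d\ge1}d\rho^d\le\delta w_i .$$
Summing over $j$ with weights $w_j$ therefore gives
$$\sum_jw_j\,\mathcal A_{l_j}[\beta_j(U)x]\le(1+\delta)F(x)+3\delta\mu\frac{\|x\|_1}m.\tag{13}$$

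Next we bound the additive error. Let $\Theta_j=\int_0^\infty du/\beta_j(u)$. Substituting $L=l_je^u$,
$$\sum_j\Theta_j=\int_k^\infty\ \sum_{j:\,l_j\le L}\frac1{\beta_j(\log(L/l_j))}\ \frac{dL}L .$$
We split this integral at $m$.

- Let $L<m$. The indices with $l_j\le L$, if there are any, form a final segment $j=i_0,i_0+1,\dots$. For $j=i_0+d$ the denominator is at least $1+\delta^3d^2/2$. The inner sum is therefore $O(\delta^{-3/2})$, and this range contributes $O(\delta^{-3/2}\log(m/k))$.
- Let $me^{r-1}\le L<me^r$ with $r\ge1$. Every denominator is at least $1+\delta r^2/2$. Summing over $r$ and $j$ gives $O(\delta^{-1/2}J)$.

Since $\log(m/k)\le\delta J$, there is a number $\Delta_0=O(\delta^{-1/2}J)$, independent of $\pi$, with
$$\sum_j(\Theta_j+1)\le\Delta_0.\tag{14}$$

**Step 3: assembly.** Let $S^{(j)}$ be the function from Lemma 5 for $(l_j,\beta_j)$. Then
$$\Psi^\pi(x)=\sum_j\lambda S^{(j)}(w_jx/\lambda)$$
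is admissible. By Lemma 5, (13) and (14),
$$M_\pi P_\pi(x)-\lambda\Delta_0\le\Psi^\pi(x)\le(1+5\delta)\Big[(1+\delta)F(x)+3\delta\mu\frac{\|x\|_1}m\Big].$$
Define the admissible function
$$\Psi(x)=\lambda\Delta_0+\log\sum_\pi\exp\Psi^\pi(\kappa x).$$
By (12), $\Psi\ge F$. Also,
$$\Psi(x)\le(1+O(\delta))F(x)+O(\delta)\,\mu\frac{\|x\|_1}m+\lambda\Delta_0+J\log4 .$$
The constant term is $O(\delta^{-5/2}\log^2(1/\delta)\log(2m/k))$, which is $O(\delta^{-3}\log(2m/k))$. This proves the approximation bounds.

Finally, convexity and (3) give
$$\Psi_a(x)\le\lim_{s\to\infty}\frac{\Psi(x+se_a)}s\le2F(e_a)+\frac\mu m\le\frac{3\mu}k.\qquad∎$$

**Proof of Theorem 1.** It suffices to obtain distortion $1+O(\varepsilon)$ for $\varepsilon\le1/2$.

Apply Proposition 6 to $F=\|\cdot\|$ with $k=1$ and $m=n$. Add the linear function $\varepsilon\mu\sum_ix_i/n$ to the result. By (3), $\mu\|x\|_1/n\le\|x\|$. We thus obtain an admissible $\Psi$ with
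$$\|x\|\le\Psi(x)\le(1+3\varepsilon)\|x\|+\Delta,\qquad \frac{\varepsilon\mu}n\le\Psi_a\le4\mu,$$
where $\Delta=C_0\varepsilon^{-3}\log(2n)$.

Put $L=\Delta/\varepsilon$ and $\Phi=e^{\Psi-L}$. Then $\Phi$ is smooth, convex, nondecreasing and supermodular, and $\Phi(0)<1$. The set $K=\{\Phi\le1\}$ satisfies
$$\Big\{\|x\|\le\frac{1-\varepsilon}{1+3\varepsilon}L\Big\}\subseteq K\subseteq\{\|x\|\le L\}.$$
Let $R=1+\varepsilon$. For $x\in K$,
$$\Psi(Rx)-\Psi(x)\le6\varepsilon\|x\|+\Delta\le7\Delta .$$
Together with the bounds on $\Psi_a$, this gives $\nabla\Phi(Rx)\le(4n/\varepsilon)\,e^{7\Delta}\,\nabla\Phi(x)$. So Lemma 4 applies with
$$r=\frac{7\Delta+\log(4n/\varepsilon)}{\log(1+\varepsilon)}=O(\varepsilon^{-4}\log n).$$
It yields a $(2r+1)$-supermodular norm $N$ with
$$\|x\|\le L\,N(x)\le\frac{(1+\varepsilon)(1+3\varepsilon)}{1-\varepsilon}\,\|x\| .$$
The norm $LN$ is the required approximation. ∎

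## 6. The optimal distortion for every exponent

We need two more tools. The first approximates one top average with exactly the exponent $p$. The second approximates a whole range of top averages, but loses a constant factor in the exponent.

**Lemma 7.** For $p>1$ and every integer $k\in[1,n]$, there is a $p$-supermodular norm $N^{(k)}$ such that, for every integer $l\in[k,n]$,
$$A_k\le N^{(k)}\le3\big[(n/k)^{1/p}A_l+(l/k)^{1/p}A_k\big].$$

*Proof.* Define
$$N^{(k)}(x)^p=3^p(p-1)\int_0^\infty s^{p-2}\,\psi(x,s)\,ds,\qquad \psi(x,s)=\Big(\frac1k\sum_i(x_i-s)^+-s\Big)^+ .$$
Each $\psi(\cdot,s)$ is convex, nondecreasing and supermodular. The integral has the same properties and is homogeneous of degree $p$.

For $s\le A_k/3$ we have $\psi\ge A_k-2s\ge A_k/3$. This gives $N^{(k)}\ge A_k$.

For $s\ge A_l$, only the $l$ largest coordinates can exceed $s$, so $\sum_i(x_i-s)^+\le lA_l$. The case $l=k$ shows that $\psi=0$ for $s\ge A_k$. For $s<A_l$ we use $\sum_i(x_i-s)^+\le\|x\|_1\le nA_l$. Hence
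$$(N^{(k)}/3)^p\le\frac nkA_l^p+\frac lkA_lA_k^{p-1},$$
which implies the upper bound. Finally, $N^{(k)}$ is the gauge of the convex set $\{(N^{(k)})^p\le1\}$, so it is a norm. ∎

**Lemma 8.** There is an absolute constant $C_1\ge1$ with the following property. Let $F$ be a $[k,m]$-norm with $\mu=F(\mathbf 1)$, and let $q\ge1$ be an integer with $m/k\le2^q$. Then there is a $C_1q$-supermodular norm $N$ with
$$F\le N\le40\big(F+\mu\, n^{1/q}A_m\big).$$

*Proof.* Normalize $\mu=1$. Proposition 6 with $\varepsilon=1$ gives an admissible $\Psi$ and a number $\Delta$ with $4\le\Delta=O(q)$ such that
$$F(x)\le\Psi(x)\le2F(x)+\|x\|_1/m+\Delta,\qquad\Psi_a\le3/k .$$
Define $G$ by $G(0)=0$ and $G'(s)=s^q/(1+s^q)$. It is convex on $\mathbb R_+$, and $G'(s)\ge1/2$ for $s\ge1$. For all $s\ge0$,
$$G'(2s)\le2^qG'(s),\qquad \tfrac12(s-1)^+\le G(s)\le\min\{s,s^{q+1}\}.$$
Let $y(x)$ be the vector with coordinates $h(x_i-2)$, and put
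$$\Phi(x)=\exp\big(\Psi(\Delta\, y(x))-2\Delta\big)+\frac1m\sum_iG(x_i).$$
By the chain rule, $\Phi$ is smooth, convex, nondecreasing and supermodular. Also $\Phi(0)\le e^{-\Delta}<1$. Let $K=\{\Phi\le1\}$.

*Outer bound on $K$.* Let $x\in K$. Both terms of $\Phi(x)$ are at most $1$. The first gives $F(y(x))\le2$. Since $x\le y(x)+3\cdot\mathbf 1$, we get $F(x)\le5$. The second gives $\sum_i(x_i-1)^+\le2m$.

*Gradient growth.* Let $x\in K$. Since $y(2x)_i\le2(x_i-1)^+$, we have $F(y(2x))\le10$ and $\|y(2x)\|_1\le4m$. Thus $\Psi(\Delta\, y(2x))\le25\Delta$, and
$$\Phi_a(2x)\le\frac{3\Delta e^{23\Delta}}k\,1[x_a>1]+\frac{G'(2x_a)}m\le2^q\big(6\Delta e^{23\Delta}+1\big)\frac{G'(x_a)}m .$$
Since $\Phi_a(x)\ge G'(x_a)/m$, Lemma 4 applies with $R=2$ and $r=O(q)$.

*Inner bound on $K$.* Suppose $F(x)+n^{1/q}A_m(x)\le1/4$, and put $s=A_m(x)$. All coordinates outside the $m$ largest are at most $s\le1/4$. Therefore $\|y(x)\|_1\le ms\le m/4$. Also $F(y(x))\le1/4$, so $\Psi(\Delta\, y(x))\le7\Delta/4$. The first term of $\Phi(x)$ is then at most $e^{-\Delta/4}\le1/2$. The second is at most $s+ns^{q+1}\le2s\le1/2$. Hence $x\in K$.

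By the two bounds on $K$, the norm from Lemma 4 lies between $F/5$ and $8(F+n^{1/q}A_m)$. Multiply it by $5$. ∎

**Proof of Theorem 2.** Normalize $\|e_1\|=1$. For $p=1$, the $\ell_1$ norm has distortion at most $n$. So let $p>1$ and put $D=n^{1/p}$.

Let $\varphi(l)=\|e_1+\dots+e_l\|$. This is nondecreasing, with $1\le\varphi(l)\le n$. Averaging or zeroing a set of coordinates does not increase a symmetric norm. Hence, for integers $l\in[1,n]$,
$$\varphi(l)A_l(x)\le\|x\|.\tag{15}$$

*Covering the ranks.* For $I\subseteq[n]$, let $x^I$ be $x^\downarrow$ with the entries outside $I$ set to zero. Say that $I$ has *cost* $d_I$ if some $p$-supermodular norm $N^I$ satisfies $\|x^I\|\le N^I(x)\le d_I\|x\|$ for all $x$.

Suppose a family of sets covers $[n]$ and has total cost $d$. Then
$$N=d\Big(\sum_I\frac{d_I}d\Big(\frac{N^I}{d_I}\Big)^p\Big)^{1/p}$$
is a $p$-supermodular norm with $N(x)\le d\|x\|$. By Jensen's inequality, $N(x)\ge\sum_IN^I(x)\ge\|x\|$. So it suffices to find a cover of total cost $O(D)$.

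*Levels.* A *level* is a nonempty set of the form $\{l:2^j\le\varphi(l)<2^{j+1}\}$ with $j$ an integer. If $I$ is a level with least element $k$, then
$$\|x^I\|\le2\varphi(k)A_k(x)\le2\varphi(k)N^{(k)}(x).$$
Let $l_*=\lceil\sqrt n\rceil\le2\sqrt n$. We bound the cost of $I$ using Lemma 7 and (15).

- If $k\ge l_*$, take $l=k$. The cost is at most $12\sqrt D$.
- If $k<l_*$, take $l=l_*$. The cost is at most $12\sqrt D+6D\,\varphi(k)/\varphi(l_*)$.

Over all levels with $k<l_*$, the values $\varphi(k)$ sum to at most $4\varphi(l_*)$, by a geometric series. Therefore any $s$ distinct levels have total cost at most
$$12s\sqrt D+24D.\tag{16}$$

If $p<C_1$, use all the levels. Their number is at most $1+\log_2n\le1+C_1\log_2D$, so (16) is $O(D)$.

*Blocks.* Now let $p\ge C_1$. Put
$$q=\lfloor p/C_1\rfloor,\qquad B=2+\frac{\log_2n}q=O(1+\log D).$$
Cover $[n]$ by at most $B$ integer intervals $[k,m]$ with $m/k\le2^q$, which we call blocks. In a block $[k,m]$, call a rank $l$ *light* if $\varphi(l)\le n^{-1/q}\varphi(m)$.

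The other ranks of the block have $\log_2\varphi(l)$ in an interval of length $q^{-1}\log_2n$, so they meet at most $B$ levels. Over all blocks, at most $B^2$ levels cover these ranks.

The light ranks of the block, if there are any, form an interval $[k,m']$. Define
$$F(x)=\big\|\big(\underbrace{A_k(x),\dots,A_k(x)}_{k},\,x^\downarrow_{k+1},\dots,x^\downarrow_{m'},\,0,\dots,0\big)\big\| .$$
Then $\|x^{[k,m']}\|\le F(x)\le\|x\|$ and $F(\mathbf 1)=\varphi(m')$.

The displayed vector is nonincreasing. So by (4), $F(x)=\sup_w\langle w',x^\downarrow\rangle$, where $w'$ is obtained from $w$ by averaging its first $k$ entries and zeroing those after position $m'$. Each $w'$ is nonincreasing, and $w'_l=w'_{l+1}$ unless $k\le l\le m'$. Summation by parts, as in (4), shows that $F$ is a $[k,m]$-norm.

Since $C_1q\le p$, Lemma 8 gives a $p$-supermodular norm $N\ge F$. Using that $m'$ is light, and then (15),
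$$N(x)\le40\big(F(x)+\varphi(m')\,n^{1/q}A_m(x)\big)\le40\big(\|x\|+\varphi(m)A_m(x)\big)\le80\|x\| .$$
Thus the light ranks of each block have cost $80$. By (16), the total cost of the cover is at most
$$80B+12B^2\sqrt D+24D=O(D).\qquad∎$$

## 7. What remains open

The exponent needed for distortion $1+\varepsilon$ lies between $\Omega(\varepsilon^{-1}\log n)$ and $O(\varepsilon^{-4}\log n)$. I have not determined the optimal dependence on $\varepsilon$.

For fixed $\varepsilon$, the construction in Theorem 1 uses polynomially many profiles. I have not analysed the complexity of evaluating it numerically, so Corollary 3 is a statement about competitive ratios only.
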